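# Two Blocks of Set Quantifiers Do Not Suffice for Monadic Second-Order Logic over Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that some monadic second-order property of finite graphs cannot be defined by two blocks of existential set quantifiers, however many first-order quantifiers stand between and behind them. This remains true if the inner block is replaced by any fixed number of alternating blocks. The result solves, for graphs, a problem of Matz and of Janin and Marcinkowski. It also shows that the second level of closed monadic NP is closed neither under complement nor under universal first-order quantification.

The proof rests on a new lower bound for constant-depth circuits whose input gates are arbitrary functions of a few long blocks of the input. The bound applies to very sparse sets of accepted inputs and is proved by an entropy argument.

For pictures, we show that the same separation would imply that nondeterministic linear time is not closed under complement.

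**Keywords:** monadic second-order logic, closed monadic NP, quantifier alternation, constant-depth circuits, picture languages

## 1 Introduction

A formula of monadic second-order logic (MSO) may quantify over elements and over sets of elements. Over finite graphs, much is known as long as all set quantifiers come first. The existential fragment, monadic NP, is not closed under complement [Fag75], and each further alternation of set quantifiers adds expressive power [MT97, Sch97, MST02].

Much less is known when first-order quantifiers may stand between the set quantifiers. Write $\mathsf E$ for a block of existential set quantifiers and $\mathsf Q$ for an arbitrary string of first-order quantifiers. Ajtai, Fagin and Stockmeyer introduced *closed monadic NP*, the union of the prefix classes $\mathsf{EQ},\mathsf{EQEQ},\mathsf{EQEQEQ},\dots$, which we call its *levels*. They separated the first two levels in a strong form.

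**Theorem 1.1 ([AFS00]).** *Some graph property can be defined with prefix $\mathsf{EQEQ}$ but not with prefix $\mathsf{QEQ}$.*

General tools for handling first-order quantifiers in front of a prefix were developed in [JM01, KL04]. Matz treated the first-order closure of every alternation level (see Section 2.1 for the notation).

**Theorem 1.2 ([Mat12]).** *For every $k\ge1$, some picture language is definable in $\Sigma_{k+1}$ and in $\Sigma_1(FO(\Sigma_1))$, but not in $FO(\Sigma_k)$.*

None of these results gives a lower bound against $\mathsf{EQEQ}$ itself. As Matz observes, the formulas that witness the alternation hierarchy can all be given this prefix. On the infinite binary tree, the levels do collapse to the second [ALM01]. The following problem goes back to [Mat99, JM01]. In [Mat12] it is recorded as open both for pictures and for directed graphs, and suggested as a first step towards the closed hierarchy of [AFS00].

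**Problem 1.3.** *Does MSO contain a sentence that is equivalent to no sentence of $\Sigma_1(FO(\Sigma_1))$?*

We answer this question affirmatively for graphs. For every $k$ we give a sentence with prefix $\forall\,\mathsf{EQEQ}$ that is equivalent to no sentence of $\Sigma_1(FO(\Sigma_k))$ (Theorem 2.2). We do not settle the question for pictures, but we show that an affirmative answer there would solve an open problem of complexity theory (Theorem 2.5).

Our graphs are chains of $t$ dense layers. Each layer has $O(g)$ vertices and encodes a $g\times g$ Boolean matrix, and consecutive layers are joined by very few long paths. The property says that in the sum of the matrices modulo 2, the number of ones in every row is divisible by 3. The outer set quantifiers can store only $O(tg)$ bits, far fewer than one matrix contains. The inner set quantifiers are obstructed by the narrow cuts between the layers, as in [MT97]. The first-order quantifiers in the middle then amount to a constant-depth circuit, as in [Ajt83].

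The difficulty is that the input gates of this circuit are arbitrary functions of whole matrices. If each matrix is treated as one variable, then correlation bounds such as [Hås14], and their recent improvements [LZ26], have an exponent below the number $t$ of variables. We need an exponent of order $tg$. Related models are circuits with preprocessing of two input blocks [FIKK20] and bounded collusion protocols [CGG+20], but we know of no result on them that gives what we need. Most of the paper proves the required bound (Theorem 2.4).

## 2 Basic Notions

We write $[m]=\{1,\dots,m\}$, and logarithms are binary. Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

### 2.1 Quantifier Alternation Classes

Graphs are finite, undirected and loop-free, with one edge relation $E$. A separation over these graphs also holds over directed graphs.

We use the classes of [Mat12]. The class $\Sigma_0$ consists of the first-order formulas. The class $\Sigma_{k+1}$ consists of the formulas $\exists\bar X\theta$, where $\bar X$ is a tuple of set variables and $\theta$ is a Boolean combination of $\Sigma_k$-formulas. The class $FO(\mathcal F)$ is the closure of $\mathcal F$ under Boolean connectives and first-order quantifiers. The class $\Sigma_1(FO(\mathcal F))$ consists of the formulas $\exists\bar X\theta$ with $\theta\in FO(\mathcal F)$. A relation is $\Delta_1$ if both it and its complement have $\Sigma_1$-definitions.

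**Remark 2.1.** Every $\mathsf{EQEQ}$-sentence belongs to $\Sigma_1(FO(\Sigma_1))$. Every first-order formula over $\Delta_1$-relations can be given the prefix $\mathsf{QEQ}$. To see the latter, move the first-order quantifiers to the front and the negations inward. What remains is a positive combination of $\Sigma_1$-formulas, and hence a $\Sigma_1$-formula.

### 2.2 Block Circuits

A *block circuit* takes an input $z=(z_1,\dots,z_t)$ consisting of $t$ blocks $z_u\in\{0,1\}^N$. Its *input gates* compute arbitrary Boolean functions of the blocks they read. Its other gates are negations and disjunctions of unbounded fan-in. The *depth* of a gate is the largest number of disjunctions on a path ending in it. We identify a gate with the function it computes.

### 2.3 Results

The following is our main theorem. Its proof is completed in Section 4.6.

**Theorem 2.2.** *For every $k\ge1$ there are a sentence $\alpha$ with prefix $\forall\,\mathsf{EQEQ}$ and a sentence $\beta$ with prefix $\mathsf{EQEQ}$ such that neither $\alpha$ nor $\neg\beta$ is equivalent over graphs to a sentence of $\Sigma_1(FO(\Sigma_k))$.*

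Every MSO sentence is equivalent to one in some $\Sigma_k$. Together with Remark 2.1, this gives the following consequences.

**Corollary 2.3.** *Over graphs:*

1. *Problem 1.3 has an affirmative answer.*
2. *The second level of closed monadic NP is closed neither under complement nor under universal first-order quantification. In particular, the third level is strictly larger.*
3. *The classes $\Sigma_1(FO(\Sigma_k))$, $k\ge1$, form an infinite hierarchy.*

The circuit lower bound behind Theorem 2.2 is the following. Note that $s$ may be much larger than $t$.

**Theorem 2.4.** *Let $a,d\ge1$ be integers and $\delta>0$. For all sufficiently large $t$ and all $N$, the following holds. Let $C$ be a block circuit of depth at most $d$ with at most $t^a$ gates, whose input gates read at most $a$ blocks each. Suppose that $C$ accepts at least a fraction $2^{-s}$ of its inputs, where $1\le s\le N/t^{\delta}$. Then $C$ accepts some $z$ such that the number of ones in $z_1\oplus\dots\oplus z_t$ is not divisible by $3$.*

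Section 5 proves the following for pictures.

**Theorem 2.5.** *If $\mathrm{NTIME}(n)$, for multitape Turing machines, is closed under complement, then over pictures every MSO sentence is equivalent to an $\mathsf{EQEQ}$-sentence.*

## 3 Expressibility Result

Fix $k\ge1$ and put $h=k+1$. In this section we construct the graphs and the sentences $\alpha,\beta$. As in [Sch97, Mat99], first-order alternation is used to compare names drawn from a set of tower size.

### 3.1 The Graphs

Let $w$ be large. Put $V_0=[w]$, and let $V_{j+1}$ be the set of non-empty subsets of $V_j$. Let
$$g=\lfloor |V_h|/2\rfloor,\qquad t=\lfloor\sqrt g\rfloor,$$
and fix disjoint $g$-element sets $\mathit{Row},\mathit{Col}\subseteq V_h$. For every constant $e$ and all large $w$,
$$\exp_k(w^e)\le g. \tag{1}$$
Indeed, $|V_1|\ge2w^e+1$, and $|V_j|\ge2x+1$ implies $|V_{j+1}|\ge2\cdot2^x+1$ for $x\ge1$.

For matrices $z_1,\dots,z_t\in\{0,1\}^{\mathit{Row}\times\mathit{Col}}$, the graph $G_w(z)$ is built as follows.

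- There are *layers* $1,\dots,t+1$. Each has a vertex of *level* $j$ for every element of $V_j$, for $j<h$, and a vertex of level $h$ for every element of $\mathit{Row}\cup\mathit{Col}$. That element is the *name* of the vertex. Within a layer, vertices of consecutive levels are adjacent if one name is a member of the other.
- In layer $u\le t$, the row vertex named $x$ and the column vertex named $y$ are adjacent if $z_u(x,y)=1$. In layer $t+1$, the column vertices are joined in a path, the *counting path*.
- For $u\le t$, equally named vertices of level 0 in layers $u$ and $u+1$ are joined by a *wire*, which is a path with $2w$ new inner vertices.
- Each vertex of layer $u$ has a label. It records the level, whether the vertex is a row or column vertex, $u\bmod3$, and whether $u$ is $1$ or $t+1$. On the counting path it also records the position modulo 3. We number the finitely many labels $2,3,\dots$ and attach $i$ new leaves to each vertex with label $i$.

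The labels, the inner vertices of wires, and the successor relation of the counting path are first-order definable. For fixed $w$, all graphs $G_w(z)$ have the same vertex set, of size $O(tg)$.

Call $z$ *balanced* if in every row of $z_1\oplus\dots\oplus z_t$ the number of ones is divisible by 3.

### 3.2 The Sentences

**Proposition 3.1.** *There are sentences $\alpha$ and $\beta$, with prefixes $\forall\,\mathsf{EQEQ}$ and $\mathsf{EQEQ}$, such that for all large $w$ and all $z$,*
$$G_w(z)\models\alpha\iff G_w(z)\models\neg\beta\iff z\text{ is balanced}.$$

**Proof.** Let $\mathit{next}_j(x,y)$ mean that $x,y$ are equally named vertices of level $j$ and that $y$ is in the layer following that of $x$.

Two vertices $x\ne y$ of level 0 are joined by a wire if and only if there is a set $W$ of inner wire vertices such that, in the subgraph induced on $W\cup\{x,y\}$, the vertices $x,y$ have degree 1 and all others have degree 2. They are not so joined if and only if some set $W$ of inner wire vertices contains every inner wire vertex adjacent to $x$ or to a member of $W$, and contains no neighbour of $y$. The labels give the direction of a wire. Hence $\mathit{next}_0$ is $\Delta_1$ on our graphs.

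For vertices $x,y$ of level $j+1$, the relation $\mathit{next}_{j+1}(x,y)$ is defined by
$$\exists x'y'\,\big(\mathit{next}_j(x',y')\wedge Exx'\wedge Eyy'\big)\ \wedge\ \forall x'y'\,\big(\mathit{next}_j(x',y')\to(Exx'\leftrightarrow Eyy')\big).$$
The first conjunct makes the layers consecutive, and the second makes the names equal.

Let $\rho(x,A,Y,C_0,C_1,C_2)$ be a first-order formula over $\mathit{next}_0$ that says the following.

1. $A$ is a set of row vertices whose only member in layer $t+1$ is $x$, and $\mathit{next}_h(v,v')$ implies $v\in A\leftrightarrow v'\in A$.
2. $Y$ is a set of column vertices that avoids layer 1. For column vertices with $\mathit{next}_h(v,v')$, we have $v'\in Y$ if and only if exactly one of "$v\in Y$" and "$v$ has a neighbour in $A$" holds.
3. $C_0,C_1,C_2$ partition the counting path, and the index of the class of a vertex is the number, modulo 3, of members of $Y$ up to and including it. This is expressed by comparing each vertex with its predecessor.

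For each row vertex $x$ of layer $t+1$, exactly one tuple of sets satisfies $\rho$. In this tuple, the part of $Y$ in layer $t+1$ is row $x$ of $z_1\oplus\dots\oplus z_t$.

Let $\mathit{row}(x)$ say that $x$ is a row vertex of layer $t+1$, and let $\mathit{zero}$ say that the counting path ends in $C_0$. Take
$$\alpha=\forall x\,\exists A\,Y\,\bar C\,\big(\mathit{row}(x)\to\rho\wedge\mathit{zero}\big),\qquad
\beta=\exists A\,Y\,\bar C\,\exists x\,\big(\mathit{row}(x)\wedge\rho\wedge\neg\mathit{zero}\big),$$
and apply Remark 2.1. ∎

## 4 Non-Expressibility Result

We first bound what a $\Sigma_k$-formula can learn about one layer. We then develop the tools for Theorem 2.4, and combine the two in Section 4.6.

### 4.1 Exchanging a Layer

For $u\le t$, let $L_u$ consist of the vertices of layer $u$ and their leaves. Let $B_u$ consist of the inner vertices of the wires that end in layer $u$, so that $|B_u|\le4w^2$. Let $\theta(\bar X)$ be a formula whose free variables are set variables. A *filling* of layer $u$ is a matrix $z_u$ together with values of $\bar X$ on $L_u\cup B_u$.

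**Lemma 4.1.** *For every $\Sigma_j$-formula $\theta(\bar X)$ there is an $e$ with the following property. For large $w$, the fillings of any layer $u\le t$ can be partitioned into at most $\exp_{j+1}(w^e)$ classes such that fillings in one class agree on $B_u$ and can be exchanged without changing the truth of $\theta$. This holds whatever the other matrices and the remaining values of $\bar X$ are.*

**Proof.** Boolean combinations are handled by taking a common refinement and increasing $e$. For a formula $\exists\bar X'\theta'$, put two fillings in one class if their expansions by values of $\bar X'$ meet the same classes for $\theta'$. This costs one exponential.

It remains to treat $j=0$. By Gaifman's theorem [Gai82], a first-order sentence is equivalent to a Boolean combination of sentences of the form "there are $p$ vertices at pairwise distance greater than $2r$, each satisfying $\lambda$", where $\lambda(v)$ depends only on the $r$-ball around $v$. Consider one such sentence and let $w>2r$.

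Cut the wires ending in layer $u$ in the middle. Call the side containing $L_u$ the *inside*. The $2r$-ball around an inside vertex lies in $L_u\cup B_u$, and that around an outside vertex avoids $L_u$. An inside and an outside vertex at distance at most $2r$ lie on the same wire.

Therefore the filling affects the sentence only through the values of $\bar X$ on $B_u$ and the set of pairs $(|T|,T\cap B_u)$. Here $T$ ranges over the sets of at most $p$ inside vertices that satisfy $\lambda$ and have pairwise distance greater than $2r$. These data can be written with $w^{O(1)}$ bits. ∎

### 4.2 Entropy Deficiency

All random variables take values in specified finite sets. If $X$ takes values in $\mathcal X$, its *deficiency* given $X'$ is
$$D(X\mid X')=\log|\mathcal X|-H(X\mid X').$$
Deficiencies are non-negative and satisfy $D(X,X')=D(X')+D(X\mid X')$. The support of $X$ has density at least $2^{-D(X)}$ in $\mathcal X$.

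For a point $Z$ of a product space, $Z_P$ denotes its coordinates in $P$ and $Z_{-P}$ the others. The chain rule gives
$$D(Z_P\mid Z_{-P},Y)\le D(Z,Y).\tag{2}$$

The next lemma is an entropy version of the decompositions into dense or spread pieces used in communication complexity [GPW17, KLM24].

**Lemma 4.2.** *Let $Z=(Z_1,\dots,Z_q)$ be a random point of a product space. Its support can be partitioned into cells with the following two properties, where $\Pi$ is the cell containing $Z$.*

1. *$D(Z\mid\Pi)\le2D(Z)$.*
2. *Conditioned on any cell, events $E_1,\dots,E_q$ with $E_i$ depending only on $Z_i$ satisfy*
$$\Pr\Big[\bigcap_iE_i\Big]\le \mathrm e\prod_i\Pr[E_i]^{1/2}.$$

**Proof.** Choose a partition minimizing $2H(\Pi)-\sum_i\mathrm I(\Pi;Z_i)$, where $\mathrm I$ denotes mutual information. The trivial partition has value 0. By subadditivity of entropy,
$$2H(\Pi)\le\sum_i\mathrm I(\Pi;Z_i)\le D(Z\mid\Pi)=D(Z)+H(\Pi).$$
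Thus $H(\Pi)\le D(Z)$, which gives the first property.

Now condition on a cell. Let $F=\bigcap_iE_i$ have probability $p>0$. Splitting the cell along $F$ cannot decrease the minimized quantity, so
$$\sum_i\mathrm I(1_F;Z_i)\le2H(1_F)\le2p\log(\mathrm e/p).$$
The law of $Z_i$ given $F$ is supported in $E_i$. Its relative entropy with respect to the law of $Z_i$ is therefore at least $\log(1/\Pr[E_i])$. Hence $\mathrm I(1_F;Z_i)\ge p\log(1/\Pr[E_i])$, and the second property follows. ∎

### 4.3 Local Functions and Boxes

Let $S\subseteq\Omega_1\times\dots\times\Omega_m$. For $J\subseteq[m]$ we write $\overline J=[m]\setminus J$.

**Definition 4.3.** A function $\varphi:S\to\{0,1\}$ is *$c$-local* on $S$ if there are real-valued functions $\varphi^J$, for $J\subseteq[m]$, with these properties:

- $\varphi^J(z)$ depends only on $z_J$, and $\varphi^{[m]}=\varphi$ on $S$.
- Every $z\in S$ has a *core*. This is a set $K\subseteq[m]$ of size at most $c$ such that $|\varphi^J(z)-\varphi^{J'}(z)|\le1/10$ whenever $J\cap K=J'\cap K$.

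We fix such functions $\varphi^J$ for each local function, and we put $c'=c\,2^{c+1}$.

Partition $[m]$ into $A_1,\dots,A_R$. Two points $z^0,z^1$ of the product span a *box*. For $\omega\in\{0,1\}^R$, its *corner* $z^\omega$ agrees with $z^{\omega_r}$ on $A_r$ for each $r$. We write $\mathbf 1=(1,\dots,1)$.

An index $r$ is *active* for $\varphi$ on the box if
$$|\varphi^J(z)-\varphi^{J'}(z)|>3/10$$
for some corner $z\in S$ and some $J,J'$ that differ only inside $A_r$.

**Lemma 4.4.** *Let $\varphi$ be $c$-local on $S$, and suppose that $z^\omega\in S$ for all $\omega\ne\mathbf 1$. Then at most $c'$ indices are active. If $r$ is inactive, then $\varphi$ takes the same value on any two corners in $S$ that differ only on $A_r$.*

**Proof.** We may assume $R>c$. Let $z,J,J'$ witness that $r$ is active, and let $K$ be a core of $z$. Then
$$|\varphi^{J\cap K}(z)-\varphi^{J'\cap K}(z)|>1/10.$$
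This inequality involves only $z_K$. It therefore holds at $z^\omega$ for at least $2^{R-c}-1\ge2^{R-c-1}$ values $\omega\ne\mathbf 1$. Every core of such a corner must meet $A_r$.

Fix one core for each $\omega\ne\mathbf 1$. Each core meets at most $c$ parts. Double counting bounds the number of active indices by $c\,2^R/2^{R-c-1}=c'$.

If $r$ is inactive, the values of $\varphi$ at the two corners are both within $3/10$ of their common value of $\varphi^{\overline{A_r}}$. Being Boolean, they are equal. ∎

### 4.4 Disjunctions of Local Functions

The next lemma is the central step. It says that with a little advice, many disjunctions of local functions can all be evaluated with one coordinate hidden.

From now on, asymptotic notation refers to $t\to\infty$. It may depend on the fixed parameters, but not on the spaces, distributions or functions involved.

**Lemma 4.5.** *For all integers $a,c\ge1$ and all $\delta>0$ there is an $m$ such that the following holds for large $t$. Let $Z$ be a random point of $\Omega_1\times\dots\times\Omega_m$ with support $S$. Let $\Phi$ be a family of at most $t^a$ functions that are $c$-local on $S$. Let $\Psi$ be a family of at most $t^a$ disjunctions of members of $\Phi$.*

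*Then there are a random variable $Y$ with $D(Z,Y)\le t^\delta D(Z)$ and Boolean guesses $\hat\psi_i(Z_{-i},Y)$, for $\psi\in\Psi$ and $i\in[m]$, with the following property. With probability $1-o(1)$, every $\psi\in\Psi$ satisfies $\hat\psi_i=\psi(Z)$ for all but $m/200$ indices $i$. The range of $Y$ depends only on the sets $\Omega_i$ and on $a,c,\delta,t$.*

**Proof.** Choose the constants
$$R=1000(c+c'),\quad \gamma=\frac{\delta}{2R},\quad b=\Big\lceil\frac{4(a+1)}{\gamma}\Big\rceil,\quad \ell=(c+1)b,\quad q=1000\,b\ell,\quad m=Rq^\ell.$$
Put $\varepsilon=t^{-\gamma}$ and $M=\lceil\varepsilon^{-1}\log^2t\rceil$. Note that $\varepsilon^{b/4}\le t^{-a-1}$.

Partition $[m]$ into sets $A_1,\dots,A_R$ of size $q^\ell$. Arrange each $A_r$ as the leaves of a complete $q$-ary tree of depth $\ell$, and identify a node with the set of leaves below it. Let $\nu$ be the number of inner nodes of one tree.

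*The advice.* We generate $Y$ in rounds $r=1,\dots,R$. Round $r$ has two phases.

In the first phase, go through the inner nodes $P$ of tree $r$, parents before children. Consider the conditional law of $Z_P$ given $Z_{-P}$ and the advice so far. Apply Lemma 4.2 to this law, taking the $q$ children of $P$ as coordinates. Let $\mu_P$ be the law conditioned further on the cell that contains $Z_P$. Append to the advice a fresh sample from $\mu_P$, called the *marker* of $P$.

Let $Y_P$ be the advice up to and including this marker. Given $Z_{-P}$ and the earlier advice, the marker identifies the cell and reveals nothing else about $Z_P$. Thus $\mu_P$ is the conditional law of $Z_P$ given $(Z_{-P},Y_P)$.

In the second phase, append $M$ independent *test samples* from $\mu_P$ for each inner node $P$ of tree $r$.

By Lemma 4.2 and (2), each marker at most triples the joint deficiency of $Z$ and the advice. By (2), each test sample adds at most the joint deficiency reached at the end of the first phase. Hence
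$$D(Z,Y)\le\big(3^\nu(1+\nu M)\big)^R D(Z)\le t^\delta D(Z).$$

The advice also has the following property.

> $(*)$ Choose at most one test sample from each round. Substituting any subset of the chosen samples into $Z$, each at its own node, gives a point of $S$.

To see this, let $S_r$ be the support of $Z$ conditioned on the realized advice of the first $r$ rounds. Then $Z\in S_R\subseteq\dots\subseteq S_0=S$. Let $z\in S_r$, and let $x$ be a test sample of round $r$ at node $P$. Since the realized advice has positive probability given $Z=z$, the sample $x$ has positive probability under the law of $Z_P$ given $Z_{-P}=z_{-P}$ and $Y_P$. Hence $(z_{-P},x)\in S_{r-1}$. Substituting in decreasing order of rounds proves $(*)$.

*The guesses.* Let $P'$ be a child of $P$. We say that $\varphi\in\Phi$ *fails at $P'$* at a point $z$ if
$$\varphi^{\overline P\cup P'}(z)<1/2.$$
Given $Z_{-P}$, failure at $Z$ depends only on $Z_{P'}$. Call $\varphi$ *light at $P'$* if this failure has $\mu_P$-probability at most $\varepsilon$.

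Fix $\psi\in\Psi$. For a root $P$, let $W_P$ be the set of disjuncts of $\psi$. For a child $P'$ of $P$, let $W_{P'}$ consist of the members of $W_P$ that are light at $P'$. By induction, both $W_P$ and $W_{P'}$ are determined by $(Z_{-P},Y_P)$. We put
$$\hat\psi_i=1\iff W_{\{i\}}\ne\emptyset.$$
This guess uses only $Z_{-i}$ and $Y$.

*True disjunctions.* If $\varphi$ is not light at a child $P'$ of $P$, then each test sample of $P$, substituted into $Z$, makes $\varphi$ fail at $P'$ with probability greater than $\varepsilon$. We have $(1-\varepsilon)^M\le \mathrm e^{-\log^2t}$. So with probability $1-o(1)$, every such pair $(\varphi,P')$ has a test sample that makes $\varphi$ fail. Assume this.

Suppose that $\psi(Z)=1$. Let $\varphi$ be a true disjunct, with core $K$ at $Z$. Call tree $r$ *spoiled* if $\varphi$ is not light at some node of it other than the root.

For every spoiled tree with $A_r\cap K=\emptyset$, choose a test sample that makes $\varphi$ fail at such a node $P'$. By $(*)$, the point $Z$ and the result of substituting all these samples span a box inside $S$.

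Let $z$ be the corner in which only the sample of round $r$ is substituted, and let $P$ be the parent of $P'$. Then
$$\varphi^{\overline{A_r}}(z)=\varphi^{\overline{A_r}}(Z)\ge9/10,\qquad \varphi^{\overline P\cup P'}(z)<1/2.$$
So $r$ is active. By Lemma 4.4, at most $c+c'=R/1000$ trees are spoiled. At every leaf $i$ of every other tree we have $\varphi\in W_{\{i\}}$, and the guess is correct.

*False disjunctions.* Call a child $P'$ of $P$ *costly* for $\psi$ if more than $\sqrt\varepsilon\,|W_P|$ members of $W_{P'}$ fail at $P'$ at the point $Z$. Given $(Z_{-P},Y_P)$, this event depends only on $Z_{P'}$. By Markov's inequality, it has probability at most $\sqrt\varepsilon$.

By Lemma 4.2, any $b$ specified children of $P$ are all costly with probability at most $\mathrm e\,\varepsilon^{b/4}\le \mathrm e\,t^{-a-1}$. So with probability $1-o(1)$, for every $\psi$, every inner node has fewer than $b$ costly children. Assume this. The fraction of leaves whose path from the root contains a costly node is then at most $b\ell/q=1/1000$.

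Suppose that $\psi(Z)=0$. Consider a path $P_0\supset P_1\supset\dots\supset P_\ell=\{i\}$ with no costly node. Let $\varphi$ be any disjunct of $\psi$, with core $K$ at $Z$. If $K$ misses $P_j\setminus P_{j+1}$, then
$$\varphi^{\overline{P_j}\cup P_{j+1}}(Z)\le\varphi(Z)+1/10=1/10,$$
so $\varphi$ fails at $P_{j+1}$. The sets $P_j\setminus P_{j+1}$ are disjoint. Hence $\varphi$ fails at one or more of any $c+1$ consecutive nodes below the root.

Since the sets $W_{P_j}$ decrease and no node of the path is costly, it follows that
$$|W_{P_{j+c+1}}|\le(c+1)\sqrt\varepsilon\,|W_{P_j}|\le\varepsilon^{1/4}|W_{P_j}|.$$
Applying this $b$ times gives $|W_{\{i\}}|\le\varepsilon^{b/4}t^a<1$. So the guess at $i$ is correct. ∎

### 4.5 Induction on the Depth

Fix $a$ and $d$, and consider a circuit with the depth, size and input gates specified in Theorem 2.4. Let $Z$ be any random input, and let $s\ge\max\{1,D(Z)\}$. Put
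$$n=\lfloor t^{1/(3d+3)}\rfloor,\qquad T_j=n^{d+1-j}\quad(0\le j\le d+1).$$
Thus $T_0\le t^{1/3}$ and $T_{d+1}=1$. For a tuple $U$ of indices, $Z_U$ denotes the blocks listed in $U$ and $Z_{-U}$ the others.

We prove two statements by alternating induction, for $0\le j\le d$. The first says that gates can be predicted while a random set of blocks is hidden.

> **$(\mathrm P_j)$** For every $\delta>0$ there are a uniform $U\in[t]^{T_j}$ independent of $Z$, advice $Y$ with $D(Y\mid Z,U)\le t^\delta s$, and Boolean guesses $\hat\varphi(U,Y,Z_{-U})$ for the gates $\varphi$ of depth at most $j$, with the following property. Outside a set of values $z$ of probability $o(1)$, all these gates satisfy
> $$\Pr[\hat\varphi\ne\varphi(z)\mid Z=z]\le1/100.$$

The second says that gates become local. Put $b=(4d+4)(a+1)$ and $c=b^2$, so that $n^b\ge t^{a+1}$ for large $t$. It is essential that $c$ does not depend on $m$ or $\delta$.

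> **$(\mathrm L_j)$** For every $m$ and $\delta>0$ there are a uniform $\bar U=(U_1,\dots,U_m)\in([t]^{T_{j+1}})^m$ independent of $Z$ and advice $Y$ with $D(Y\mid Z,\bar U)\le t^\delta s$, with the following property. With probability $1-o(1)$, the value of $(\bar U,Y,Z_{-\bar U})$ is *good*. This means that all entries of $\bar U$ are distinct, and that all gates of depth at most $j$ are $c$-local on the conditional support of $(Z_{U_1},\dots,Z_{U_m})$.

We call a value of $(\bar U,Y,Z_{-\bar U})$ a *fibre*. The deficiency of a fibre is that of the conditional law of $Z_{\bar U}$. By (2),
$$\text{the expected deficiency of the fibre is at most } s+t^\delta s\le2t^\delta s.\tag{3}$$

**Lemma 4.6.** *$(\mathrm P_j)$ implies $(\mathrm L_j)$.*

**Proof.** Use $(\mathrm P_j)$ with $\delta/2$. Regard $U$ as $n$ consecutive pieces of length $T_{j+1}$. Before running the prediction, permute these pieces at random and add the permutation to the advice. This adds no deficiency. For every $z$ and every gate $\varphi$, the function
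$$f(U)=\Pr[\hat\varphi=1\mid Z=z,U]$$
is now symmetric in the $n$ pieces.

Choose $\bar U$ uniformly. For $\emptyset\ne I\subseteq[m]$, a *run for $I$* forms a tuple $U$ whose $i$-th piece is $U_i$ for $i\in I$, and whose other pieces are fresh. It then generates the advice for $U$. Make $\lceil\log^2t\rceil$ independent runs for each $I$, and let $Y$ record their fresh pieces and their advice.

Let $\varphi^{\overline I}$ be the average of the guesses for $\varphi$ in the runs for $I$, and put $\varphi^{[m]}=\varphi$. Given $\bar U$ and $Y$, the value $\varphi^{\overline I}$ does not use the blocks $Z_{U_i}$ with $i\in I$.

Fix a value $z$ that is not exceptional for $(\mathrm P_j)$, and a gate $\varphi$. Let $f_I$ be the expectation of $f$ when the pieces in $I$ are fixed to the corresponding $U_i$. We have $|f_\emptyset-\varphi(z)|\le1/100$. Together with Hoeffding's inequality, this shows that
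$$|\varphi^{\overline I}-f_I|\le1/100\quad\text{for all }I\subseteq[m],\tag{4}$$
except with probability $o(t^{-a})$.

Consider the Efron–Stein components [ES81]
$$\Delta_V=\sum_{I\subseteq V}(-1)^{|V\setminus I|}f_I,\qquad\text{so that}\qquad f_I=\sum_{V\subseteq I}\Delta_V.$$
The components of $f$ indexed by the subsets of $[n]$ are orthogonal. By symmetry, those of equal order have equal norms. Since $0\le f\le1$,
$$\mathbb E\,\Delta_V^2\le\binom n{|V|}^{-1}.\tag{5}$$
The same argument, applied to the function of the remaining pieces, gives for $i\notin I$
$$\mathbb E\big[(f_{I\cup\{i\}}-f_I)^2\ \big|\ (U_{i'})_{i'\ne i}\big]\le\frac1{n-m}.\tag{6}$$

Call $V\subseteq[m]$ *large* if $|\Delta_V|>2^{-m}/100$, and let $K$ be the union of the large sets. By (5), a large set with at least $b$ elements exists only with probability $O(n^{-b})$.

Suppose that there is no such set, but $|K|>b^2$. Then there are large sets $V_1,\dots,V_b$ and elements
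$$i_r\in V_r\setminus(V_1\cup\dots\cup V_{r-1}).$$
Fix such a sequence of sets and elements. The component $\Delta_{V_r}$ is a signed sum of at most $2^m$ increments $f_{I\cup\{i_r\}}-f_I$. By (6), given all pieces other than $U_{i_r}$, the set $V_r$ is large with probability $O(1/n)$. Those pieces determine whether the earlier sets are large. So the whole sequence is large with probability $O(n^{-b})$.

There are only constantly many sequences. Hence $|K|\le c$, except with probability $O(n^{-b})=o(t^{-a})$.

For every $I$, the difference $f_I-f_{I\cap K}$ is a sum of components that are not large. Its absolute value is thus at most $1/100$. With (4), this shows that $J\cap K=J'\cap K$ implies $|\varphi^J-\varphi^{J'}|\le4/100$. So $K$ is a core.

Take a union bound over the gates. The $mT_{j+1}$ entries of $\bar U$ are distinct with probability $1-o(1)$. Hence, with probability $1-o(1)$, the entries are distinct and every gate has a core at $Z$. Append the indicator of this event to $Y$. Every fibre on which the indicator is 1 is good, and
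$$D(Y\mid Z,\bar U)\le2^m\lceil\log^2t\rceil\,t^{\delta/2}s+1\le t^\delta s.\qquad∎$$

**Lemma 4.7.** *For $j<d$, $(\mathrm L_j)$ implies $(\mathrm P_{j+1})$.*

**Proof.** Take $m$ from Lemma 4.5 for $a,c,\delta/3$, and apply $(\mathrm L_j)$ with $m$ and $\delta/3$. Every gate of depth at most $j+1$ is, up to negation, a disjunction of gates of depth at most $j$. On each good fibre, apply Lemma 4.5 to these disjunctions, obtaining advice $Y'$. On the other fibres, let $Y'$ be uniform and guess arbitrarily.

Choose $i\in[m]$ uniformly and put $U=U_i$. The new advice consists of $i$, the other tuples $U_{i'}$, and $Y,Y'$. By (3), its deficiency given $(Z,U)$ is at most
$$t^{\delta/3}s+t^{\delta/3}\cdot2t^{\delta/3}s\le t^\delta s.$$
This advice and $Z_{-U}$ determine the fibre. They therefore determine the guesses of Lemma 4.5 for the index $i$.

With probability $1-o(1)$, the fibre is good and every gate is guessed correctly for all but $m/200$ indices. By Markov's inequality, outside a set of values $z$ of probability $o(1)$, this event has conditional probability at least $1-1/200$ given $Z=z$. For these $z$, every gate has error probability at most $1/200+1/200$. ∎

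**Proposition 4.8.** *$(\mathrm L_d)$ holds.*

**Proof.** A gate of depth 0 depends on at most $a$ blocks. A uniform $U\in[t]^{T_0}$ lists one of them with probability at most $aT_0/t=o(1)$. So $(\mathrm P_0)$ holds with trivial advice. Now apply Lemmas 4.6 and 4.7 alternately. ∎

### 4.6 Completing the Proofs

The final step combines the box norm of [BNS92] with a limit argument of the kind used in top-down circuit lower bounds [HJP95, Kor26].

**Proof of Theorem 2.4.** For every disjunction $\varphi_1\vee\varphi_2\vee\cdots$ in $C$, add the *selector gates*
$$\varphi_j\wedge\neg\varphi_1\wedge\dots\wedge\neg\varphi_{j-1}.$$
The depth does not increase, and the size remains polynomial. We enlarge $a$ accordingly.

Let $Z$ be uniform on the accepted inputs. Apply Proposition 4.8 with $\delta/2$ and a constant
$$m>a+c'(1+2^{c'+1}).$$
By (3), some good fibre has deficiency at most $4t^{\delta/2}s$. Since $T_{d+1}=1$, this fibre fixes all but $m$ blocks. Its support $S\subseteq(\{0,1\}^N)^m$ consists of accepted inputs and has density
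$$\sigma\ge2^{-4N/t^{\delta/2}}.$$
All gates are $c$-local on $S$. We consider boxes whose parts are the $m$ free blocks.

*Finding a box.* Let $\zeta=\mathrm e^{2\pi i/3}$. Let $\xi(z)$ be $\zeta$ raised to the number of ones in $z_1\oplus\dots\oplus z_t$, with the fixed blocks included. For independent uniform $z^0,z^1$, put
$$\Lambda(f)=\mathbb E\Big[f(z^1)\prod_{\omega\ne\mathbf 1}1_S(z^\omega)\Big].$$
Applying the Cauchy–Schwarz inequality once for each block gives the standard estimates
$$\Lambda(1)\ge\mathbb E\prod_\omega1_S(z^\omega)\ge\sigma^{2^m},\qquad
|\Lambda(\xi)|^{2^m}\le\mathbb E\prod_\omega\xi(z^\omega)^{(-1)^{|\omega|}}.$$
The second holds because, for fixed $z^0$, each factor $1_S(z^\omega)$ in $\Lambda$ omits some block of $z^1$.

The last expectation factors over the $N$ bit positions. A position contributes 1 unless $z^0$ and $z^1$ differ there in all $m$ blocks, which has probability $2^{-m}$. In that case it contributes $\zeta^{\pm2^{m-1}}$, with both signs equally likely, so its mean contribution is $-1/2$. The expectation is therefore
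$$(1-3\cdot2^{-m-1})^N\le2^{-N/2^m}.$$
For large $t$ we obtain $|\Lambda(\xi)|\le2^{-N/4^m}<\Lambda(1)$. Hence some box has $z^\omega\in S$ for all $\omega\ne\mathbf 1$, while its last corner $y=z^1$ satisfies $\xi(y)\ne1$.

*The last corner is accepted.* Let $y^r$ be the corner whose index differs from $\mathbf 1$ only in position $r$. By Lemma 4.4, each gate $\varphi$ has at most $c'$ active indices. On the corners with $\omega\ne\mathbf 1$, its value depends only on the active coordinates of $\omega$. Indeed, two such corners that agree in the active coordinates are connected by changing the inactive ones to 0. In particular, $\varphi(y^r)$ is the same for all inactive $r$.

We claim that every gate $\varphi$ of the original circuit satisfies $\varphi(y)=\varphi(y^r)$ for inactive $r$. It suffices to prove this for one such $r$, and we use induction on the gates.

For an input gate, choose an inactive block that it does not read. For a negation, choose $r$ inactive for both the gate and its argument.

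Let $\psi=\bigvee_j\varphi_j$. If $\psi(y)=1$, choose a disjunct $\varphi_j$ true at $y$, and an index $r$ inactive for both $\psi$ and $\varphi_j$. Then $\varphi_j(y^r)=1$, so $\psi(y^r)=1$.

Suppose that $\psi(y)=0$. Let $J_0$ be the set of $j$ whose selector is true at some corner with $\omega\ne\mathbf 1$. Each such selector is true for at least $2^{m-c'}-1\ge2^{m-c'-1}$ values of $\omega$. Since the selectors are mutually exclusive, $|J_0|\le2^{c'+1}$.

Choose $r$ inactive for $\psi$ and for all $\varphi_j$ with $j\in J_0$. These disjuncts are false at $y^r$, by induction. If $\psi(y^r)$ were 1, the first true disjunct at $y^r$ would have its index in $J_0$. So $\psi(y^r)=0$, which proves the claim.

Every $y^r$ lies in $S$ and is accepted. By the claim, $y$ is accepted as well. ∎

**Proof of Theorem 2.2.** Take $\alpha,\beta$ from Proposition 3.1. Suppose that a sentence $\exists\bar X\theta$ with $\theta\in FO(\Sigma_k)$ is equivalent to $\alpha$ or to $\neg\beta$. For large $w$, it holds in $G_w(z)$ exactly when $z$ is balanced.

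The formula $\theta$ is built from finitely many $\Sigma_k$-formulas $\theta_i(\bar X,\bar x)$ by connectives and first-order quantifiers. We regard the free variables $\bar x$ as set variables whose values are singletons, so that Lemma 4.1 applies to each $\theta_i$. By (1), a layer has at most $2^g$ classes for each $\theta_i$.

For uniform $z$, the rows of $z_1\oplus\dots\oplus z_t$ are independent and uniform. So at least a fraction $4^{-g}$ of all $z$ are balanced.

For each balanced $z$, choose a witness $\bar X$. Record $\bar X$ and, for every $u\le t$ and every $i$, the class of the filling of layer $u$ in which the sets representing $\bar x$ are empty. There are only $2^{O(tg)}$ possible records. Fix a record that occurs for a fraction $2^{-O(tg)}$ of all $z$.

Let $R_u$ be the set of matrices that, together with the fixed $\bar X$, give layer $u$ its recorded classes. Fix $z_u^*\in R_u$.

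A tuple $\bar v$ of vertices meets $L_u\cup B_u$ for at most $2|\bar v|$ layers $u$. For each $i$ and $\bar v$, introduce an input gate that reads the matrices of these layers. It evaluates $\theta_i(\bar X,\bar v)$ with every other matrix replaced by $z_u^*$. For $z\in\prod_uR_u$, Lemma 4.1, applied one layer at a time, shows that this gate gives the truth value of $\theta_i(\bar X,\bar v)$ in $G_w(z)$.

Expand the first-order quantifiers of $\theta$ into conjunctions and disjunctions over these gates, and conjoin the tests $z_u\in R_u$. The result is a block circuit of constant depth and size $t^{O(1)}$, whose input gates read a bounded number of blocks. It accepts only balanced inputs, and it accepts a fraction $2^{-s}$ of all inputs, with $s=O(tg)=O(t^3)$.

The block length is $N=g^2\ge t^4$. For a balanced input, the total number of ones in $z_1\oplus\dots\oplus z_t$ is divisible by 3. This contradicts Theorem 2.4 with $\delta=1/2$. ∎

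## 5 Pictures

As in [Mat12], a picture is a rectangular array of letters, viewed as a structure with vertical and horizontal successor relations. We use three known facts about the linear-time hierarchy $\mathrm{LinH}$.

- If $\mathrm{NTIME}(n)$ is closed under complement, then $\mathrm{LinH}=\mathrm{NTIME}(n)$ [Wra78].
- Deterministic logarithmic space is contained in $\mathrm{LinH}$ [Nep70].
- Every language in $\mathrm{NTIME}(n)$ is definable by a $\Sigma_1$-sentence on words equipped with addition of positions [Lyn82].

**Proof of Theorem 2.5.** In this proof, *definable* means first-order definable over $\Delta_1$-relations and set parameters. By Remark 2.1, it suffices to express a given MSO sentence $\varphi$ by a definable condition preceded by existential set quantifiers.

The orders along rows, columns and diagonals are $\Delta_1$, by the usual closure argument. We can therefore compare the height $m$ of a picture with its length. By symmetry, we may assume that the height is at most the length. Number the cells $0,1,2,\dots$ column by column. This order is definable.

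*Addition.* Put $b_0=m$ and $b_{j+1}=b_j2^{b_j}$. Cut the sequence of cells into *$j$-segments* of length $b_j$, the last of which may be incomplete. The *$j$-offset* of a cell is its number modulo $b_j$. We claim that addition of $j$-offsets is definable from set parameters whose correctness is definable.

For $j=0$, the offsets are row numbers. The main diagonal turns a row number into a column number, and a second diagonal then performs the addition.

Assume the claim for $j$. We can then recognize segment boundaries, compare offsets, and add offsets with a carry out of the segment. Use one new set to write $i\bmod2^{b_j}$ in binary into the $i$-th complete segment, counting from 0. Correctness of these counters, and addition of counter values, are expressed by the usual first-order formulas for binary carries.

The counter of an incomplete last segment is 0 if there is no other segment, and otherwise the successor of the preceding counter. Its digits are therefore definable too. The $(j+1)$-offset of a cell is $b_j$ times its counter plus its $j$-offset. This proves the claim.

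*Chunks.* Join an incomplete last $j$-segment to its predecessor, if it has one, and call the resulting pieces *chunks*. A chunk consists of whole columns and has fewer than $2b_j$ cells. Addition of positions within a chunk is thus definable.

Read each chunk as a word with its column ends marked, possibly with extra tracks given by set parameters. Under the hypothesis of the theorem, the three facts above allow us to express, for any $L\in\mathrm{LinH}$, that every chunk belongs to $L$. Because the chunks are disjoint, one tuple of existential sets serves all of them.

If there is only one chunk, take for $L$ the set of encodings of models of $\varphi$. This language is in $\mathrm{LinH}$: every variable ranges over strings of linear length, and atomic formulas can be checked in linear time.

Otherwise every chunk has at least $b_j$ cells. The usual translation of MSO into automata gives a deterministic automaton $\mathcal A_m$ that reads columns and accepts the models of $\varphi$ of height $m$. Each quantifier of $\varphi$ costs one exponential, so the construction is elementary in $m$. Choose $j$, depending only on $\varphi$, such that $\mathcal A_m$ can be constructed and stored in space $\log b_j$ for all $m$.

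Guess two states at the beginning of each chunk, on extra tracks, and mark the first and last chunks. Let $L$ express that $\mathcal A_m$ leads from the first state to the second on the chunk. On the marked chunks, $L$ also checks the initial and accepting conditions. A machine for $L$ constructs and simulates $\mathcal A_m$, rejecting if logarithmic space does not suffice. Hence $L\in\mathrm{LinH}$.

Finally, by comparing cells with equal offsets, we can state that the second state of each chunk is the first state of the next. These conditions together express $\varphi$. ∎

## 6 Conclusion

Over finite graphs, a single universal first-order quantifier in front of $\mathsf{EQEQ}$ adds expressive power that no fixed number of set alternations in the inner block can replace. In particular, MSO over graphs has no normal form with two blocks of set quantifiers.

### 6.1 Remarks on the Technique

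Counting across a narrow cut, as in [MT97], cannot by itself handle first-order alternation, because each alternation may add an exponential. Our proof uses such counting only for the inner $\Sigma_k$-formulas, and treats the first-order quantifiers as a circuit.

Dense layers are needed so that the input carries much more information than the outer set quantifiers can store. Pictures carry only a bounded number of bits per cell, and Theorem 2.5 indicates that this difference matters.

### 6.2 Open Questions

Our argument does not reach beyond the second level, since Lemma 4.1 has no analogue for inner formulas with prefix $\mathsf{EQEQ}$.

**Problem 6.1.** *Over graphs, are all levels of closed monadic NP distinct?*

Whether closed monadic NP as a whole is closed under complement, and whether the closed hierarchy of [AFS00] is strict, also remain open. So does Problem 1.3 for pictures. By Theorem 2.5, an affirmative answer there would separate $\mathrm{NTIME}(n)$ from its complement class.
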